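\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mass}{\mathcal{M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Id}{Id}

\title[A short proof of blow-up outside an obstacle]{A short proof of blow-up for the nonlinear Schr\"odinger equation outside a convex obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Landoulsi's blow-up theorem for negative energy solutions of the focusing nonlinear Schr\"odinger equation outside a convex obstacle. The variance is built on a weight with constant Laplacian, so that no lower order term appears. The Pohozaev identities are replaced by one application of the Cauchy--Schwarz inequality, so that no boundary term appears. The argument is the same in all dimensions and proves more: the obstacle need not be smooth, convex or close to a ball, the range of exponents is larger, and the mass condition in dimension two is removed. Landoulsi's two criteria for odd solutions follow from the same inequality.
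\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Theta\subset\R^d$, $d\ge2$, be a compact obstacle and $\Omega=\R^d\setminus\Theta$. This note is about the focusing Dirichlet problem
\begin{equation}\label{NLS}\tag{NLS$_\Omega$}
\begin{cases}
i\partial_tu+\Delta u=-|u|^{p-1}u & \text{in } I\times\Omega,\\
u(0)=u_0 & \text{in }\Omega,\\
u=0 & \text{on } I\times\partial\Omega,
\end{cases}
\end{equation}
where $p>1$ and $I$ is an open interval containing $0$. We refer to \cite{BGT,PV,Iv} for the Cauchy theory and to \cite{KVZ} for scattering below the ground state. The conserved mass and energy are
\[
\Mass[u]=\int_\Omega|u|^2\,dx,\qquad
E[u]=\frac12\int_\Omega|\nabla u|^2\,dx-\frac1{p+1}\int_\Omega|u|^{p+1}\,dx .
\]

On $\R^d$, if $p\ge1+\frac4d$ and $E[u_0]<0$, the variance $\int|x|^2|u|^2$ lies below a concave parabola whenever it is finite, and the solution cannot be global \cite{Gl}. Outside a convex obstacle the same computation leaves a boundary integral of the wrong sign. Kavian \cite{Ka} and Kurata and Ogawa \cite{KO} obtained blow-up criteria in domains that are not star-shaped, including exterior domains. Landoulsi \cite{La} treated balls and nearly round convex obstacles by adding a multiple of $|x|$ to the weight $|x|^2$. Our purpose is to give a simpler proof of the theorems of \cite{La}.

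By a \emph{solution} we mean a function $u\in C(I,H^1_0(\Omega)\cap L^{p+1}(\Omega))$ that satisfies \eqref{NLS} in the sense of distributions, conserves mass and energy, and is such that
\begin{equation}\label{class}
|u|^{p-1}u\in L^1_{\rm loc}(I,L^2(\Omega)).
\end{equation}
This covers the solutions considered in \cite{La}. Indeed, \eqref{class} follows from the Sobolev embedding for $H^1_0$ solutions when $d=2$ or $p\le\frac d{d-2}$, and for $H^2\cap H^1_0$ solutions when $d=3$. In any dimension it follows from the equation when $u\in C(I,H^2)\cap C^1(I,L^2)$. For $\frac d{d-2}<p\le\frac{d+2}{d-2}$ it holds for $H^1_0$ solutions in the Strichartz class: the admissible pair $(q,r)$ with $\frac1r=\frac1{2p}+\frac1d$ has $q\ge2p$, and $W^{1,r}_0\subset L^{2p}$. A maximal solution \emph{blows up in finite time}, in both time directions, when $I$ is bounded.

Here is the main result. We call $\Theta$ star-shaped if $\theta\Theta\subset\Theta$ for $0\le\theta\le1$.

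\begin{theo}\label{main}
Let $\Theta$ be compact and star-shaped, with $\overline B(0,m)\subset\Theta\subset\overline B(0,M)$ for some $0<m\le M$, and let
\begin{equation}\label{range}
p\ge1+\frac{4\Lambda}d,\qquad\text{where}\quad\Lambda=1+(d-1)\Big(\frac Mm\Big)^d .
\end{equation}
If $u$ is a solution of \eqref{NLS} with $E[u_0]<0$ and $|x|u_0\in L^2(\Omega)$, then $I$ is bounded.
\end{theo}

It contains the main theorems of \cite{La}. As in \cite[\S4.3]{La}, the origin is taken inside the obstacle, and $m$ and $M$ are then the minimum and the maximum of $|x|$ on $\partial\Theta$.

\begin{cor}[{cf.\ \cite[Theorems 1.2 and 1.3]{La}}]\label{convex}
Suppose that
\begin{itemize}
\item either $\Theta$ is a ball and $p\ge5$,
\item or $\Theta$ is convex, $\frac Mm<\frac d{d-1}$ and $p\ge1+\frac4{d-(d-1)M/m}$.
\end{itemize}
If $u$ is a solution of \eqref{NLS} with $E[u_0]<0$ and $|x|u_0\in L^2(\Omega)$, then $I$ is bounded.
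\end{cor}

\begin{rem}
In \cite{La} the obstacle is smooth, and for $d=2$ the stronger hypothesis $E[u_0]+\frac M{8m^3}\Mass[u_0]<0$ is required. When $M>m$, the range \eqref{range} is strictly larger than that of the corollary. For example, if $d=3$ and $M/m=1.4$, it contains every $p\ge9.7$, against $p\ge21$. We do not address the conjecture of \cite{La} that $p>1+\frac4d$ suffices.
\end{rem}

The other two theorems of \cite{La} come with little extra work. Call $\Theta$ \emph{symmetric} if it is invariant under each reflection $x_j\mapsto-x_j$, and call $u$ \emph{odd} if it changes sign under each of them. In any uniqueness class, odd data give odd solutions.

\begin{theo}[{\cite[Theorem 1.5]{La}}]\label{sym}
Let $\Theta$ be convex and symmetric, and $p\ge1+\frac4d$. If $u$ is an odd solution with $E[u_0]<0$ and $|x|u_0\in L^2(\Omega)$, then $I$ is bounded.
\end{theo}

Put $s_c=\frac d2-\frac2{p-1}$. For $0<s_c<1$, let $Q\in H^1(\R^d)$ be the ground state, that is, the unique positive radial solution of $\Delta Q-Q+Q^p=0$ \cite{Kw}. We write $\|\cdot\|$ for the $L^2$ norm. Quantities involving $Q$ are computed on $\R^d$.

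\begin{theo}[{\cite[Theorem 1.7]{La}}]\label{threshold}
Let $\Theta$ be convex and symmetric, and $0<s_c<1$. Let $u$ be an odd solution such that
\begin{align}
\Mass[u_0]^{\frac{1-s_c}{s_c}}E[u_0]&<\Mass[Q]^{\frac{1-s_c}{s_c}}E[Q],\label{ME}\\
\|u_0\|^{1-s_c}\|\nabla u_0\|^{s_c}&>\|Q\|^{1-s_c}\|\nabla Q\|^{s_c}.\label{MG}
\end{align}
Then \eqref{MG} holds with $u(t)$ in place of $u_0$ for all $t\in I$. If moreover $|x|u_0\in L^2(\Omega)$, then $I$ is bounded.
\end{theo}

The proof in \cite{La} rests on two Pohozaev identities and two virial identities with boundary terms, established for $H^2$ solutions. Two further virial identities and their higher dimensional versions are used for odd solutions. Two changes reduce all this to one inequality.

The first concerns the weight. The Laplacian of $|x|^2-2M|x|$ is not constant, and this creates the terms $\int|u|^{p+1}/|x|$ and $\int|u|^2/|x|^3$ in \cite{La}. They are responsible, respectively, for the restriction on $M/m$ and for the special case $d=2$. We use instead the weight whose gradient in $\Omega$ is $x-M^dx/|x|^d$. This field has divergence $d$, like $x$, so neither term occurs.

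The second is that no boundary integral is computed. Composing a function with a small displacement along this field preserves the Dirichlet condition, and the Cauchy--Schwarz inequality then gives the one-sided bound we need. No normal vector, trace of the gradient, elliptic regularity or approximation of the data is involved. In particular corners are harmless, which is why odd solutions need no new computation.

Both ideas have precedents. Virial identities with general weights on domains go back to Kavian \cite{Ka}, and Ma and Zhao \cite{MZ} use weights with constant Laplacian and bounded Hessian on the hemisphere, on hyperbolic space and on warped products. As we recall it, the radial weight above already occurs in \cite{Ka} for the complement of a ball. We could not consult the full texts of \cite{Ka,KO}, and we claim no priority for this weight, nor for Theorem \ref{main} in the case of smooth obstacles and $H^2$ solutions. The Cauchy--Schwarz argument adapts the one that Ros-Oton and Serra \cite[\S3]{RS} apply to dilations, for elliptic equations in star-shaped domains; see \cite[\S4]{BHL} for a virial inequality for the fractional Schr\"odinger equation in such domains. The variational step in Theorem \ref{threshold} is that of Holmer and Roudenko \cite{HR}. Our contribution is to carry the Cauchy--Schwarz argument from dilations to fields of constant divergence, and to show that the resulting inequality yields all four theorems of \cite{La}.

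Section \ref{sec:Q} recalls two classical facts on $Q$, needed only for Theorem \ref{threshold}. Sections \ref{sec:poho} and \ref{sec:blow} contain the whole proof of Theorem \ref{main} and Corollary \ref{convex}. Theorems \ref{sym} and \ref{threshold} are deduced in Sections \ref{sec:sym} and \ref{sec:thr}.

\section{Two facts about the ground state}\label{sec:Q}

Let $0<s_c<1$ and $Q_\lambda(x)=\lambda^{2/(p-1)}Q(\lambda x)$ for $\lambda>0$. By Weinstein's theorem \cite{We} and the uniqueness of $Q$, each $Q_\lambda$ maximizes the Gagliardo--Nirenberg quotient
\begin{equation}\label{GN}
\frac{\|v\|_{L^{p+1}}^{p+1}}{\|\nabla v\|^{d(p-1)/2}\,\|v\|^{p+1-d(p-1)/2}},\qquad v\in H^1(\R^d)\setminus\{0\}.
\end{equation}
Moreover, the equation for $Q$ and Pohozaev's identity on $\R^d$ \cite{BL} give
\begin{equation}\label{KQ}
2\|\nabla Q_\lambda\|^2=\frac{d(p-1)}{p+1}\|Q_\lambda\|_{L^{p+1}}^{p+1}.
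\end{equation}

\section{A Pohozaev inequality without boundary terms}\label{sec:poho}

Let $D\subset\R^d$ be any open set. Functions in $H^1_0(D)$ are extended by zero, and $\langle f,g\rangle=\re\int_D\bar f\cdot g\,dx$. Consider a nonnegative $a\in C^1(\R^d)\cap C^2(D)$ such that $X=\nabla a$ is Lipschitz on $\R^d$ and $a(x)\sim\frac12|x|^2$ at infinity. We say that $a$ is a \emph{$\Lambda$-weight for $D$} if
\begin{enumerate}
\item[(a)] $\Delta a=d$ and $\nabla^2a\le\Lambda\Id$ in $D$;
\item[(b)] for all small $s>0$, the map $\Phi_s(x)=x+sX(x)$ sends $\R^d\setminus D$ into itself.
\end{enumerate}
Given such a weight, we write $Aw=2X\cdot\nabla w+d\,w$.

\begin{lem}\label{poho}
If $w\in H^1_0(D)$ has bounded support and its Laplacian in $D$ belongs to $L^2(D)$, then
\[
-\langle\Delta w,Aw\rangle\le2\Lambda\|\nabla w\|^2 .
\]
\end{lem}

\begin{proof}
For small $s>0$, $\Phi_s$ is a bi-Lipschitz bijection of $\R^d$, and $\Phi_s^{-1}(D)\subset D$ by (b). Hence $w_s=w\circ\Phi_s$ belongs to $H^1_0(D)$: this is clear for $w\in C_c^\infty(D)$, and follows in general by density. By (a), at points of $D$ the differential $\Id+s\nabla^2a$ of $\Phi_s$ has norm at most $1+s\Lambda$ and determinant $1+sd+O(s^2)$, uniformly. A change of variables therefore gives
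\[
\|\nabla w_s\|\le\big(1+s(\Lambda-\tfrac d2)+O(s^2)\big)\|\nabla w\|,
\]
and by the Cauchy--Schwarz inequality
\[
-\langle\Delta w,w_s-w\rangle=\langle\nabla w,\nabla w_s\rangle-\|\nabla w\|^2
\le\big(s(\Lambda-\tfrac d2)+O(s^2)\big)\|\nabla w\|^2 .
\]
Divide by $s$ and let $s\downarrow0$. Since $w$ has bounded support, $\frac1s(w_s-w)=\frac1s\int_0^sX\cdot(\nabla w\circ\Phi_\sigma)\,d\sigma$ tends to $X\cdot\nabla w$ in $L^2$. Thus $-\langle\Delta w,2X\cdot\nabla w\rangle\le(2\Lambda-d)\|\nabla w\|^2$, and it remains to add $-\langle\Delta w,d\,w\rangle=d\|\nabla w\|^2$.
\end{proof}

\section{Blow-up of negative energy solutions}\label{sec:blow}

\subsection{The virial inequality}
Let $a$ be a $\Lambda$-weight for $D$. With all integrals taken over $D$, set $P[v]=\im\int\bar v\,X\cdot\nabla v$ and
\begin{equation}\label{K}
\begin{split}
K[v]&=2\Lambda\|\nabla v\|^2-\frac{d(p-1)}{p+1}\int|v|^{p+1}\\
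&=d(p-1)E[v]-\frac{d(p-1)-4\Lambda}2\,\|\nabla v\|^2 .
\end{split}
\end{equation}

\begin{prop}\label{virial}
Let $u$ be a solution of {\rm(NLS$_D$)} with $|x|u_0\in L^2(D)$. For $t\in I$, $t\ge0$,
\begin{equation}\label{V}
\int a|u(t)|^2\le\int a|u_0|^2+2tP[u_0]+2\int_0^t(t-\tau)K[u(\tau)]\,d\tau .
\end{equation}
In particular, if $\sup_{t\in I}K[u(t)]<0$, then $I$ is bounded.
\end{prop}

\begin{proof}
We use a cut-off so that all integrals converge. Fix $\chi\in C_c^\infty(\R,[0,1])$ equal to $1$ on $[0,1]$. For $n\ge1$ put
\[
\chi_n=\chi(a/n),\qquad a_n=\int_0^a\chi(\rho/n)^2\,d\rho,\qquad w=\chi_nu,
\]
so that $\nabla a_n=\chi_n^2X$. Testing the equation against $a_nu\in H^1_0(D)$ gives
\begin{equation}\label{first}
\frac d{dt}\int a_n|u|^2=2\im\int\bar u\,\nabla a_n\cdot\nabla u=2P[w].
\end{equation}

Next, $i\partial_tw+\Delta w=-g$ in $D$, where
\[
g=\chi_n|u|^{p-1}u-2\nabla\chi_n\cdot\nabla u-u\,\Delta\chi_n\in L^1_{\rm loc}(I,L^2).
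\]
If $w\in C^1(I,H^1_0)$ and $g\in C(I,L^2)$, then $\Delta w\in L^2$, and one integration by parts followed by Lemma \ref{poho} gives
\begin{equation}\label{second}
\frac d{dt}P[w]=\im\int\partial_t\bar w\,Aw=-\langle\Delta w+g,Aw\rangle
\le2\Lambda\|\nabla w\|^2-\langle g,Aw\rangle=:K_n .
\end{equation}
The integrated form of \eqref{second} holds without this extra regularity. Indeed, the mollifications of $w$ and $g$ in time satisfy the same linear equation, are supported in a fixed ball, and converge in $C([0,t],H^1_0)$ and $L^1([0,t],L^2)$ respectively. With \eqref{first} we obtain
\begin{equation}\label{Vn}
\int a_n|u(t)|^2\le\int a_n|u_0|^2+2tP[\chi_nu_0]+2\int_0^t(t-\tau)K_n(\tau)\,d\tau .
\end{equation}

Finally, $\chi_nAw=2\nabla a_n\cdot\nabla u+u\,\Delta a_n$, and $|u|^{p+1}\in W^{1,1}(\R^d)$ at almost every time by \eqref{class}. So the nonlinear part of $\langle g,Aw\rangle$ is
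\[
\int\Big(\frac2{p+1}\nabla a_n\cdot\nabla|u|^{p+1}+|u|^{p+1}\Delta a_n\Big)=\frac{p-1}{p+1}\int|u|^{p+1}\Delta a_n .
\]
In $D\cap\{a<n\}$ we have $\chi_n=1$ and $\Delta a_n=d$. Throughout $D$ we have $(1+|x|)(|\nabla\chi_n|+|\Delta\chi_n|)\le C$ with $C$ independent of $n$, because $|x|+|X|=O(\sqrt n)$ on the support of $\chi_n$. Hence
\[
\big|K_n-K[u]\big|\le C\int_{\{a\ge n\}}\big(|\nabla u|^2+|u|^2+|u|^{p+1}\big).
\]
Letting $n\to\infty$ in \eqref{Vn}, with Fatou's lemma on the left and dominated convergence on the right, proves \eqref{V}.

If $\sup_IK[u]<0$, the right side of \eqref{V} would be negative for large $t$, whereas $a\ge0$. So $I$ is bounded above. The same argument applied to $\bar u(-t)$ bounds it below.
\end{proof}

\subsection{Blow-up outside a star-shaped obstacle}

\begin{proof}[Proof of Theorem \ref{main}]
Take $D=\Omega$, $\mu(r)=\big(M/\max(r,m)\big)^d$ and
\[
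a(x)=\int_M^{|x|}\big(1-\mu(r)\big)\,r\,dr,\qquad X(x)=\big(1-\mu(|x|)\big)\,x .
\]
Since $\mu\ge1$ on $[0,M]$ and $\mu\le1$ on $[M,\infty)$, we have $a\ge0$. Clearly $X$ is Lipschitz and $a\sim\frac12|x|^2$ at infinity. In $\Omega$ we have $|x|>m$, so
\[
\nabla^2a=(1-\mu)\Id+d\,\mu\,\frac{x\otimes x}{|x|^2}.
\]
This matrix has trace $d$ and largest eigenvalue $1+(d-1)\mu\le\Lambda$, which is (a). On $\Theta$ we have $1\le\mu\le(M/m)^d$. For $0<s\le(m/M)^d$ and $x\in\Theta$, the point $\Phi_s(x)$ therefore lies on the segment $[0,x]\subset\Theta$, which is (b).

By \eqref{range} and \eqref{K}, $K[u(t)]\le d(p-1)E[u_0]<0$, and Proposition \ref{virial} shows that $I$ is bounded.
\end{proof}

\subsection{Blow-up outside a ball or a convex obstacle}

\begin{proof}[Proof of Corollary \ref{convex}]
For a ball, put the origin at its center. Then $M=m$, $\Lambda=d$, and \eqref{range} reads $p\ge5$.

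In the second case, $\Theta$ is star-shaped and $\overline B(0,m)\subset\Theta\subset\overline B(0,M)$. Let $\kappa=M/m$ and $\beta=d-(d-1)\kappa>0$. The $d$ numbers $\beta,\kappa,\dots,\kappa$ have arithmetic mean $1$, so $\beta\kappa^{d-1}\le1$ and
\[
\beta\Lambda=\beta+(d-1)\kappa\cdot\beta\kappa^{d-1}\le\beta+(d-1)\kappa=d,
\]
with strict inequality if $\kappa>1$. Thus $p\ge1+4/\beta$ implies \eqref{range}.
\end{proof}

\section{Blow-up of symmetric solutions}\label{sec:sym}

For odd solutions the ordinary variance suffices, if it is taken on one orthant and centered far from the obstacle. From now on $K$ denotes the functional \eqref{K} with $\Lambda=1$ and with integrals over $\R^d$.

\begin{prop}\label{odd}
Let $\Theta$ be convex and symmetric, and let $u$ be an odd solution of \eqref{NLS} with $|x|u_0\in L^2(\Omega)$. If $\sup_{t\in I}K[u(t)]<0$, then $I$ is bounded.
\end{prop}

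\begin{proof}
Let $D=\Omega\cap(0,\infty)^d$. An odd function in $H^1_0(\Omega)$ is a limit of odd functions in $C_c^\infty(\Omega)$, and these vanish on $\partial D$. So $u$ restricts to a solution of (NLS$_D$), and restriction multiplies $K$ by $2^{-d}$. By Proposition \ref{virial}, it suffices to find a $1$-weight for $D$.

Take $a(x)=\frac12|x-z|^2$, where $z=(M,\dots,M)$ and $M=\max_\Theta|x|$. Condition (a) is clear. For (b), let $x\notin D$ and $y=x+s(x-z)$. If $x_j\le0$ for some $j$, then $y_j\le0$. Otherwise $x\in\Theta$, so $y_j\le x_j$ for all $j$. Then either some $y_j\le0$, or $y$ lies in the box $\prod_j[-x_j,x_j]$, which is contained in $\Theta$ by symmetry and convexity. In every case $y\notin D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
Since $d(p-1)\ge4$, \eqref{K} gives $K[u(t)]\le d(p-1)E[u_0]<0$, and Proposition \ref{odd} applies.
\end{proof}

\section{The ground state threshold}\label{sec:thr}

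\begin{proof}[Proof of Theorem \ref{threshold}]
Since $s_c>0$ and $u_0\ne0$, we can choose $\lambda$ with $\|Q_\lambda\|=\|u_0\|$. The right sides of \eqref{ME} and \eqref{MG} do not change when $Q$ is replaced by $Q_\lambda$, so the hypotheses become
\[
E[u_0]<E[Q_\lambda],\qquad\|\nabla u_0\|>\|\nabla Q_\lambda\| .
\]
Suppose that $\|\nabla u(t)\|=\|\nabla Q_\lambda\|$ for some $t$. Since $Q_\lambda$ maximizes \eqref{GN}, we get $\|u(t)\|_{L^{p+1}}\le\|Q_\lambda\|_{L^{p+1}}$, hence $E[u(t)]\ge E[Q_\lambda]$, a contradiction. By continuity, $\|\nabla u(t)\|>\|\nabla Q_\lambda\|$ on $I$, which is the first assertion.

By \eqref{KQ}, $K[Q_\lambda]=0$. As $d(p-1)>4$, the second line of \eqref{K} now gives
\[
K[u(t)]=K[u(t)]-K[Q_\lambda]\le d(p-1)\big(E[u_0]-E[Q_\lambda]\big)<0,
\]
and the second assertion follows from Proposition \ref{odd}.
\end{proof}

\end{document}
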